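\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spc}{\operatorname{Spin}^c}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title{Lattices, correction terms, and quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lattice that embeds in $\Z^n$ is determined by its $d$-invariant, up to $\Z$ summands, among all positive definite integral lattices. Consequently, if a rational homology sphere bounds definite 4-manifolds of both signs, then its correction terms determine the intersection form of any sharp filling. As applications, the Heegaard Floer homology of the branched double-cover determines the definite Goeritz lattice of a quasi-alternating, almost alternating link, and it is a complete mutation invariant on a class of non-alternating, quasi-alternating links.
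\end{abstract}

\maketitle

\section{Introduction.}

Mutant links have homeomorphic branched double-covers \cite{viro}. For alternating links, Greene proved a strong converse: the graded group $\HF(\Sigma(L))$ determines a reduced alternating diagram of $L$ up to mutation \cite[Thm.1.1]{greene}. He derived this from a theorem about lattices, that the $d$-invariant distinguishes the flow lattices of graphs from one another, and he asked whether the topological result persists for quasi-alternating links \cite[\S1.4]{greene}.

His argument needs two lattices with exactly opposite $d$-invariants. An alternating diagram provides them through its two checkerboard colorings. A quasi-alternating link need not, as we shall see already for the knot $8_{20}$. Our main result shows that neither the second lattice nor the graph is needed.

Throughout, a \emph{lattice} is integral and positive definite. Its \emph{$d$-invariant} assigns to each class of characteristic covectors modulo $2\Lambda$ the least value of $(|\chi|^2-\rk\Lambda)/4$ on that class. Write $\Lambda\simeq\Lambda'$ if $\Lambda\oplus\Z^a\cong\Lambda'\oplus\Z^b$ for some $a,b\ge0$.

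\begin{thm}\label{t:lattice}
Let $\Lambda$ and $\Lambda'$ be lattices, and suppose that $\Lambda$ embeds in $\Z^n$ for some $n$. Then $\Lambda$ and $\Lambda'$ have isomorphic $d$-invariants if and only if $\Lambda\simeq\Lambda'$.
\end{thm}

Nothing is assumed about $\Lambda'$, and the embedding need not be primitive. The hypothesis on $\Lambda$ cannot be dropped, since the two even unimodular lattices of rank $16$ have the same $d$-invariant. It is, however, exactly the hypothesis that Donaldson's theorem supplies.

\subsection{From lattices to topology.}

Let $X$ be a smooth, compact, positive definite 4-manifold with $H_1(X;\Z)=0$, whose boundary is a rational homology sphere $Y$. The correction terms of $Y$ are bounded above by the $d$-invariant of the intersection lattice of $X$. We call $X$ a \emph{sharp filling} of $Y$ if equality holds in every spin$^c$ structure.

\begin{thm}\label{t:sharp}
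Let $Y$ and $Y'$ have sharp fillings with intersection lattices $\Lambda$ and $\Lambda'$. Suppose that $Y$ also bounds a smooth, negative definite 4-manifold.
\begin{enumerate}
\item $Y$ and $Y'$ have isomorphic $d$-invariants if and only if $\Lambda\simeq\Lambda'$.
\item If $Y$ and $Y'$ are rational homology cobordant, then there are lattices $\widehat\Lambda\simeq\widehat\Lambda'$ that contain $\Lambda$ and $\Lambda'$, respectively, with finite index.
\end{enumerate}
\end{thm}

In particular, all sharp fillings of such a $Y$ have the same form up to $\Z$ summands. The branched double-cover of a quasi-alternating link bounds definite manifolds of both signs \cite[Lem.3.6]{os:double}, so the theorem applies to it whenever it has a sharp filling.

A connected link diagram is encoded by its signed Tait graph. Call the diagram \emph{definite} if this graph is loopless, has at most one negative edge, and has positive definite Goeritz form. Every alternating or almost alternating link of nonzero determinant has a definite diagram, possibly after taking its mirror image ($\S$\ref{ss:goeritz}).

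\begin{thm}\label{t:almost}
Let $L$ and $L'$ have definite diagrams with Goeritz lattices $\Lambda$ and $\Lambda'$, and suppose that $L$ is quasi-alternating. Then $\HF(\Sigma(L))\cong\HF(\Sigma(L'))$ if and only if $\Sigma(L')$ is an L-space and $\Lambda\simeq\Lambda'$.
\end{thm}

Here and below, $\HF$ has coefficients in $\mathbb F_2$. Its isomorphisms preserve the absolute grading and the torsor of spin$^c$ structures, as in \cite[\S4.4]{greene}.

For the following links we can go on to recover the diagram from the lattice. Take a loopless, 2-connected plane graph $G$ with positive edges, and two non-adjacent vertices $u,v$ on a common face. Join $u$ to $v$ through that face by a path of $n$ negative edges, where $n$ exceeds both the distance from $u$ to $v$ in $G$ and the degree of every vertex of $G$. Call the resulting diagram, or its mirror image, \emph{twisted}. It arises from a prime alternating diagram by inserting a long twist region of the wrong handedness. The pretzel diagram $P(2,3,-3)$ of $8_{20}$ is a small example.

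\begin{thm}\label{t:mutation}
A link with a twisted diagram is quasi-alternating and is not alternating. Suppose that $L,L'$ have diagrams $D,D'$, each of which is either twisted or else connected, reduced, and alternating. Then the following are equivalent:
\begin{enumerate}
\item $D$ and $D'$ are mutants;
\item $L$ and $L'$ are mutants;
\item $\Sigma(L)\cong\Sigma(L')$ as oriented manifolds; and
\item $\HF(\Sigma(L))\cong\HF(\Sigma(L'))$.
\end{enumerate}
\end{thm}

\subsection{Prospectus on Theorem \ref{t:lattice}.}

After adding an orthogonal complement, we may assume that $\Lambda$ has finite index in $\Z^n$. It is then the kernel of a map from $\Z^n$ to a finite group, so it is described by the images $a_1,\dots,a_n$ of the unit vectors. An isomorphism of $d$-invariants produces a unimodular overlattice of $\Lambda'$, and Elkies's theorem shows that this overlattice is $\Z^m$. Thus $\Lambda'$ is described by a second list of elements of the same group.

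It remains to compare the two lists. Minimizing the $d$-invariant over suitable cosets yields a sum of second Bernoulli polynomials, one for each $a_i$. M\"obius inversion converts it into a sum of characters, from which we can read off the nonzero $a_i$ up to sign.

\subsection{Repercussions, and earlier work.}

The second part of Theorem \ref{t:sharp} bears on concordance.

\begin{cor}\label{c:concordance}
Let $D$ and $D'$ be reduced alternating diagrams of smoothly concordant knots, and suppose that the determinant of the first knot is square-free. Then either $D$ and $D'$ are mutants, or $D'$ has at least two more crossings than $D$.
\end{cor}

Several known theorems are related to special cases of Theorem \ref{t:lattice}. The case $\Lambda=0$ is Elkies's theorem \cite{elkies}, which we use. The case of rank one follows from work of Owens and Strle \cite{owensstrle}. The case of two graph lattices is due to Greene \cite[Thm.3.8]{greene}. McCoy showed that the form of a sharp manifold bounded by a surgery on a knot is determined by the slope and the Alexander polynomial \cite{mccoy}. Precedents for Theorem \ref{t:sharp}(2) appear in \cite{acp} for sums of lens spaces and in \cite{greeneowens} for alternating links.

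The idea of transporting a unimodular overlattice along an isomorphism of $d$-invariants and then invoking Elkies's theorem comes from \cite{greene}. The new step is the inversion in $\S$\ref{ss:inversion} and its use in place of the rigid embeddings of that paper. It plays the role that Franz's independence lemma \cite{franz} plays for lens spaces. Our proof of sharpness adapts the exact triangle arguments of Ozsv\'ath and Szab\'o \cite{os:plumbed,os:double}. That twisted pretzel links are quasi-alternating is known \cite{ck:twist,greene:thin}.

We do not settle Greene's question for all quasi-alternating links. Two difficulties remain: a sharp filling need not exist \cite[\S3]{greene:thin}, and when it does, one must still pass from its lattice to the link.

\subsection{Organization.}

Section \ref{s:lattices} proves Theorem \ref{t:lattice}. Section \ref{s:graphs} studies the Goeritz lattices of twisted diagrams. Section \ref{s:topology} contains the topological arguments. Numbered references to \cite{greene} follow its March 2011 arXiv version.

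\section{Lattices.}\label{s:lattices}

\subsection{Preparation.}

For a lattice $\Lambda$, write $|x|^2=\la x,x\ra$ for the norm, $\Lambda^*$ for the dual lattice, and $\ol\Lambda=\Lambda^*/\Lambda$ for the discriminant group. The pairing induces a non-degenerate form $b:\ol\Lambda\times\ol\Lambda\to\Q/\Z$. Set
\[
\Char(\Lambda)=\{\chi\in\Lambda^* : \la\chi,x\ra\equiv|x|^2 \ (\mathrm{mod}\ 2)\text{ for all }x\in\Lambda\}
\]
and $C(\Lambda)=\Char(\Lambda)/2\Lambda$. The rule $[\chi]+\ol x=[\chi+2x]$ makes $C(\Lambda)$ a torsor over $\ol\Lambda$. The $d$-invariant is the function
\[
d_\Lambda:C(\Lambda)\to\Q,\qquad d_\Lambda(c)=\min_{\chi\in c}\frac{|\chi|^2-\rk\Lambda}{4}.
\]
A covector that attains this minimum is \emph{short}. An \emph{isomorphism} $d_\Lambda\cong d_{\Lambda'}$ is a bijection $\varphi:C(\Lambda)\to C(\Lambda')$, together with a group isomorphism $\psi:\ol\Lambda\to\ol{\Lambda'}$, such that $d_{\Lambda'}\circ\varphi=d_\Lambda$ and $\varphi(c+a)=\varphi(c)+\psi(a)$.

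The $d$-invariant is additive under orthogonal sum, and $d_{\Z}$ is the zero function on a single point. Hence $\Lambda\simeq\Lambda'$ implies $d_\Lambda\cong d_{\Lambda'}$.

For $\chi\in\Char(\Lambda)$ and $x\in\Lambda^*$ we have
\[
\tfrac14\left(|\chi+2x|^2-|\chi|^2\right)=\la\chi,x\ra+|x|^2.
\]
Therefore $\chi$ is short if and only if
\begin{equation}\label{e:short}
\la\chi,x\ra\le|x|^2\quad\text{for all }x\in\Lambda.
\end{equation}
Since $\la\chi,x\ra+|x|^2$ is even for $x\in\Lambda$, we also obtain
\begin{equation}\label{e:mod2}
d_\Lambda([\chi]+\ol x)-d_\Lambda([\chi])\equiv\la\chi,x\ra+|x|^2\pmod 2\quad\text{for all }x\in\Lambda^*.
\end{equation}
Taking a second difference gives
\[
d_\Lambda(c+\ol x+\ol y)-d_\Lambda(c+\ol x)-d_\Lambda(c+\ol y)+d_\Lambda(c)\equiv2\la x,y\ra\pmod2.
\]
Thus the map $\psi$ in any isomorphism of $d$-invariants preserves $b$ (cf.\ \cite[Lem.2.3]{greene}).

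We rely on two classical results.

\begin{thm}[Elkies \cite{elkies}]\label{t:elkies}
A unimodular lattice of rank $m$ in which every characteristic vector has norm at least $m$ is isometric to $\Z^m$. \qed
\end{thm}

\begin{thm}[Eichler \cite{eichler}]\label{t:eichler}
Every lattice is, in a unique way, an orthogonal sum of indecomposable sublattices. In particular, $\Lambda\oplus M\cong\Lambda'\oplus M$ implies $\Lambda\cong\Lambda'$. \qed
\end{thm}

\subsection{Overlattices.}

Let $A\subset\ol\Lambda$ be a subgroup on which $b$ vanishes, and let $A^\perp$ be its annihilator. The preimage $\Lambda_A\subset\Lambda^*$ of $A$ is a lattice that contains $\Lambda$ with finite index, and $\Lambda_A^*/\Lambda=A^\perp$. In particular, $\Lambda_A$ is unimodular if and only if $A=A^\perp$. Put
\[
\cO_A=\{c\in C(\Lambda): d_\Lambda(c+a)\equiv d_\Lambda(c)\ (\mathrm{mod}\ 2)\text{ for all }a\in A\}.
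\]

\begin{lem}\label{l:over}
The set $\cO_A$ equals $\Char(\Lambda_A)/2\Lambda$ and is a single orbit of $A^\perp$. Hence $C(\Lambda_A)=\cO_A/A$, and
\[
d_{\Lambda_A}(c+A)=\min_{a\in A}d_\Lambda(c+a)\quad\text{for all }c\in\cO_A.
\]
\end{lem}

\begin{proof}
Clearly $\Char(\Lambda_A)\subset\Char(\Lambda)$. By \eqref{e:mod2}, a covector $\chi\in\Char(\Lambda)$ has $[\chi]\in\cO_A$ exactly when $\la\chi,x\ra+|x|^2$ is an even integer for all $x\in\Lambda_A$. As $|x|^2$ is an integer for such $x$, this says that $\chi\in\Char(\Lambda_A)$. The latter set is a coset of $2\Lambda_A^*$, so $\cO_A$ is an orbit of $A^\perp$. The remaining claims follow because $\Lambda$ and $\Lambda_A$ have the same rank.
\end{proof}

\subsection{An inversion formula.}\label{ss:inversion}

Let $\beta:\mathbb R/\Z\to\mathbb R$ be given by $\beta(t)=t(t-1)$ for $0\le t\le1$. It differs from the periodic second Bernoulli polynomial by a constant. It enters our problem through the identity
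\begin{equation}\label{e:beta}
\min_{k\text{ odd}}\frac{(k+2t)^2-1}{4}=\beta(t).
\end{equation}
Indeed, both sides have period $1$, and for $0\le t\le1$ the minimum occurs at $k=-1$.

\begin{lem}\label{l:inversion}
Let $B$ be a finite abelian group with a non-degenerate pairing $b:B\times B\to\Q/\Z$. Suppose that $a_1,\dots,a_n,a'_1,\dots,a'_m\in B$ satisfy
\[
\sum_{i=1}^n\beta(b(\theta,a_i))=\sum_{j=1}^m\beta(b(\theta,a'_j))\quad\text{for all }\theta\in B.
\]
Then the nonzero terms of the two lists agree up to order and signs.
\end{lem}

\begin{proof}
The Fourier series of $\beta$ is
\[
\beta(t)=\frac1{\pi^2}\sum_{k\ge1}\frac{\cos(2\pi kt)-1}{k^2}.
\]
Let $\mu$ denote the M\"obius function. Absolute convergence allows us to collect terms according to the product $N=rk$:
\[
\sum_{r\ge1}\frac{\mu(r)}{r^2}\,\beta(rt)
=\frac1{\pi^2}\sum_{N\ge1}\frac{\cos(2\pi Nt)-1}{N^2}\sum_{r\mid N}\mu(r)
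=\frac{\cos(2\pi t)-1}{\pi^2}.
\]
Apply the hypothesis to $r\theta$, multiply by $\mu(r)/r^2$, and sum over $r$. Writing $\xi_a(\theta)=e^{2\pi i\,b(\theta,a)}$, we obtain
\[
\sum_{i=1}^n(\xi_{a_i}+\xi_{-a_i}-2\xi_0)=\sum_{j=1}^m(\xi_{a'_j}+\xi_{-a'_j}-2\xi_0).
\]
The $\xi_a$, $a\in B$, are distinct characters of $B$, so they are linearly independent. For $a\ne0$, comparing the coefficients of $\xi_a$ shows that the two lists have equally many terms in $\{a,-a\}$.
\end{proof}

\subsection{Lattices with the same $d$-invariant.}

\begin{prop}\label{p:finite}
Let $\Pi\subset\Z^n$ have finite index, and let $\Pi'$ be a lattice with $d_\Pi\cong d_{\Pi'}$. Then $\Pi\simeq\Pi'$.
\end{prop}

\begin{proof}
Let $(\varphi,\psi)$ be the isomorphism, and set $A=\Z^n/\Pi\subset\ol\Pi$. Then $A=A^\perp$. Since $\psi$ preserves $b$, the subgroup $A'=\psi(A)$ also equals its annihilator, so $U=\Pi'_{A'}$ is a unimodular lattice. The definition of $\cO_A$ involves only the $d$-invariant, so $\varphi(\cO_A)=\cO_{A'}$.

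For $\theta\in\ol\Pi$, define
\begin{equation}\label{e:F}
F(\theta)=\min_{c\in\cO_A}d_\Pi(c+\theta)=\min_{c'\in\cO_{A'}}d_{\Pi'}(c'+\psi(\theta)).
\end{equation}
We evaluate both expressions.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, let $a_i\in A$ be the class of $e_i$, and lift $\theta$ to $(t_1,\dots,t_n)\in\Pi^*\subset\Q^n$. By Lemma \ref{l:over}, the covectors whose classes lie in $\cO_A+\theta$ are precisely the vectors $(k_1+2t_1,\dots,k_n+2t_n)$ with every $k_i$ odd. We may therefore minimize one coordinate at a time. Since $t_i\equiv b(\theta,a_i)\pmod1$, equation \eqref{e:beta} gives
\begin{equation}\label{e:F1}
F(\theta)=\sum_{i=1}^n\beta(b(\theta,a_i)).
\end{equation}

In particular $F(0)=0$. By the second expression in \eqref{e:F} and Lemma \ref{l:over}, every characteristic vector of $U$ has norm at least $m=\rk U$. Theorem \ref{t:elkies} supplies an orthonormal basis $e'_1,\dots,e'_m$ of $U$. Let $a'_j\in A$ be the image of the class of $e'_j$ under $\psi^{-1}$. The computation that gave \eqref{e:F1} now applies to $\Pi'\subset U$, and it yields
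\begin{equation}\label{e:F2}
F(\theta)=\sum_{j=1}^m\beta(b(\theta,a'_j)).
\end{equation}

Apply Lemma \ref{l:inversion} to \eqref{e:F1} and \eqref{e:F2}. After permuting and negating basis vectors, there is a $k$ such that $a_i=a'_i$ for $i\le k$, while all the remaining $a_i$ and $a'_j$ vanish. Now $\Pi$ is the kernel of the map $\Z^n\to A$ given by $e_i\mapsto a_i$, and $\Pi'$ is the kernel of the map $U\to A$ given by $e'_j\mapsto a'_j$. If $\Pi_0$ denotes the kernel of the map $\Z^k\to A$ defined by $a_1,\dots,a_k$, then
\[
\Pi\cong\Pi_0\oplus\Z^{n-k}\quad\text{and}\quad\Pi'\cong\Pi_0\oplus\Z^{m-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
The reverse implication was noted above. Suppose that $d_\Lambda\cong d_{\Lambda'}$, and let $M$ be the orthogonal complement of $\Lambda$ in $\Z^n$. Then $\Lambda\oplus M$ has finite index in $\Z^n$, and $d_{\Lambda\oplus M}\cong d_{\Lambda'\oplus M}$ by additivity. Proposition \ref{p:finite} gives $\Lambda\oplus M\simeq\Lambda'\oplus M$. Theorem \ref{t:eichler} allows us to cancel $M$.
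\end{proof}

\section{Graphs.}\label{s:graphs}

\subsection{Goeritz lattices.}\label{ss:goeritz}

Let $\Gamma$ be a connected graph with vertex set $V$, whose edges carry signs $\epsilon(e)=\pm1$. Orient the edges arbitrarily. For $f:V\to\Z$, let $c_e=c_e(f)$ be the value of $f$ at the head of $e$ minus its value at the tail. The \emph{Goeritz form} of $\Gamma$ is
\[
Q_\Gamma(f)=\sum_e\epsilon(e)\,c_e^2,
\]
defined on functions modulo constants. By the matrix-tree theorem, its determinant is the sum over spanning trees of the product of their edge signs.

If $G$ has only positive edges, then $Q_G$ presents the cut lattice $\cC(G)$. For $S\subset V$, the indicator function $1_S$ has norm $|\partial S|$, the number of edges with exactly one end in $S$. A \emph{2-isomorphism} is a bijection between edge sets that preserves cycles.

\begin{thm}[Greene {\cite[Prop.3.3 and Thm.3.8]{greene}}]\label{t:greene}
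Let $G$ and $G'$ be loopless and 2-edge-connected.
\begin{enumerate}
\item The short characteristic covectors of $\cC(G)$ are the functionals $f\mapsto\sum_e c_e(f)$ that arise from the orientations of $G$.
\item If $\cC(G)\cong\cC(G')$, then $G$ and $G'$ are 2-isomorphic. \qed
\end{enumerate}
\end{thm}

Suppose that $\Gamma$ is plane, has exactly one negative edge, and has $\det Q_\Gamma\ne0$. The form $\sum\epsilon(e)c_e^2$ on $\Q^{E(\Gamma)}$ has a single negative direction. It splits as the orthogonal sum of $Q_\Gamma$ and the Goeritz form of the planar dual, where dual edges receive equal signs. Hence one of these two forms is positive definite. The dual with these signs is a Tait graph of the mirror diagram, and loops can be removed because they are nugatory crossings. This justifies the claim made before Theorem \ref{t:almost}.

\subsection{Twisted graphs.}

\begin{defin}
A \emph{twist datum} $T=(G,u,v,n)$ consists of a loopless, 2-connected graph $G$, distinct non-adjacent vertices $u,v$, and an integer $n$ that exceeds both the distance $\ell$ from $u$ to $v$ and every vertex degree of $G$.
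\end{defin}

We attach two signed graphs to $T$, each containing $G$ with positive signs. The graph $\Gamma_T$ has an additional path of $n$ negative edges from $u$ to $v$. The graph $\Gamma_T^\sharp$ has an additional vertex $t$, one positive edge $tu$, $n-1$ positive edges $tv$, and one negative edge $uv$.

Put $\delta=\delta(f)=f(v)-f(u)$ and $y=f(t)-f(v)$. The new edges of $\Gamma_T^\sharp$ contribute $(y+\delta)^2+(n-1)y^2-\delta^2$ to its Goeritz form. That form is therefore defined on pairs $(f,y)\in\cC(G)\times\Z$ by
\begin{equation}\label{e:Q}
|(f,y)|^2=\sum_{e\in E(G)}c_e^2+2y\delta+ny^2.
\end{equation}
Denote it by $\Lambda_T$. We identify $\cC(G)$ with the sublattice $y=0$ and write $w=(0,1)$. Thus $|w|^2=n$ and $\la w,f\ra=\delta(f)$.

Fix a path $P$ of length $\ell$ from $u$ to $v$. For $e\in P$, let $\sigma_e=1$ if $e$ points along $P$ and $\sigma_e=-1$ otherwise, so that $\delta=\sum_{e\in P}\sigma_ec_e$. Then
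\begin{equation}\label{e:embed}
|(f,y)|^2=\sum_{e\notin P}c_e^2+\sum_{e\in P}(c_e+\sigma_ey)^2+(n-\ell)y^2.
\end{equation}
This shows that $\Lambda_T$ is positive definite and embeds in $\Z^{|E(G)|+n-\ell}$.

\begin{lem}\label{l:norm}
Every $(f,y)\in\Lambda_T$ has norm at least $n|y|$. Every vector with $y=1$ and norm $n$ is the image of $w$ under an isometry of $\Lambda_T$ that preserves $\cC(G)$.
\end{lem}

\begin{proof}
For the first claim we may assume that $y\ge1$. All integers $c,k$ satisfy $c^2\ge(2k+1)|c|-k(k+1)$. Use this with $k=y-1$ on the edges of $P$ and with $k=0$ on the other edges. As $G$ has two edge-disjoint paths from $u$ to $v$, we have $\sum_e|c_e|\ge2|\delta|$, and so
\[
\sum_ec_e^2\ \ge\ \sum_e|c_e|+2(y-1)\sum_{e\in P}|c_e|-\ell y(y-1)\ \ge\ 2y|\delta|-\ell y(y-1).
\]
Hence $|(f,y)|^2\ge ny^2-\ell y(y-1)\ge ny$.

For the second claim, let $S_1,\dots,S_r$ be the sets $\{f>k\}$, one for each integer $k$ with $\min f\le k<\max f$. Then $f=\sum1_{S_i}$ modulo constants, and
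\[
|(f,1)|^2-n=\sum_e(c_e^2-|c_e|)+\sum_i\big(|\partial S_i|+2\delta(1_{S_i})\big).
\]
Every term on the right is non-negative, because $|\partial S_i|\ge2$. If they all vanish, then the cuts $\partial S_i$ are disjoint, $|\partial S_i|=2$, and $\delta(1_{S_i})=-1$. Thus the $1_{S_i}$ are pairwise orthogonal vectors of norm $2$, each pairing to $-1$ with $w$. The reflections in these vectors preserve $\Lambda_T$ and $\cC(G)$, and their product sends $w$ to $(f,1)$.
\end{proof}

\subsection{Recovering the graph.}

\begin{prop}\label{p:recover}
If $\Lambda_T\simeq\Lambda_{T'}$, then there is a sign-preserving 2-isomorphism from $\Gamma_T$ to $\Gamma_{T'}$.
\end{prop}

\begin{proof}
Neither lattice has a vector of norm $1$, by Lemma \ref{l:norm} and 2-connectivity. Theorem \ref{t:eichler} therefore gives an isometry $\Phi:\Lambda_T\to\Lambda_{T'}$. By symmetry, assume that $n\le n'$.

The indicator functions of single vertices generate $\cC(G)$, and their norms are less than $n$. By Lemma \ref{l:norm}, $\Phi$ sends them into $\cC(G')$. Both cut lattices are primitive of corank one, so $\Phi(\cC(G))=\cC(G')$. After negating $\Phi$ if necessary, $\Phi(w)$ has $y$-coordinate $1$. Lemma \ref{l:norm} now shows that $n=n'$, and it allows us to adjust $\Phi$ so that $\Phi(w)=w'$. It follows that $\delta'\circ\Phi=\delta$ on $\cC(G)$.

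Choose $k$ larger than the numbers of edges of $G$ and $G'$. Form $G_k$ by adding $k$ parallel edges $uv$ to $G$, and form $G'_k$ likewise. Since $Q_{G_k}=Q_G+k\delta^2$, the map $\Phi$ is an isometry $\cC(G_k)\to\cC(G'_k)$. By Theorem \ref{t:greene}(2), there is a 2-isomorphism from $G_k$ to $G'_k$. It preserves parallel classes, so it carries the $k$ new edges to the $k$ new edges. Retain one corresponding pair of new edges, and subdivide each into $n$ negative edges.
\end{proof}

\subsection{Short characteristic covectors.}

The next result shows that the method of \cite{greene} cannot reach these lattices. It also separates twisted links from alternating ones.

\begin{prop}\label{p:opposite}
There is no lattice $M$ with $d_M\cong-d_{\Lambda_T}$.
\end{prop}

\begin{proof}
We begin with two supplies of short covectors. First, for every orientation of $G$ there is an integer $k$ such that $\sum_ec_e+ky$ is short. Indeed, the restriction of the all-ones vector under the embedding \eqref{e:embed} has this form, and it satisfies \eqref{e:short}.

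Second, if the orientation contains a directed path $R$ from $u$ to $v$, then $\chi=\sum_ec_e+ny$ is short. It is characteristic by \eqref{e:Q}, and \eqref{e:short} asks that
\begin{equation}\label{e:check}
\sum_e(c_e^2-c_e)+2y\delta+ny(y-1)\ge0.
\end{equation}
To verify this, substitute
\[
2y\delta=
\begin{cases}
2\sum_{e\in R}c_e+2(y-1)\sum_{e\in P}\sigma_ec_e&\text{if }y\ge1,\\
2y\sum_{e\in P}\sigma_ec_e&\text{if }y\le0.
\end{cases}
\]
In either case an edge $e$ contributes $c_e^2+\lambda_ec_e$, where $\lambda_e$ is odd, $|\lambda_e|=1$ off $P$, and $|\lambda_e|\le|2y-1|$ on $P$. This contribution is at least $(1-\lambda_e^2)/4$. The left side of \eqref{e:check} is thus at least $(n-\ell)y(y-1)\ge0$.

Say that a short covector $\chi$ is \emph{tight} on $x$ if $\la\chi,x\ra=|x|^2$. Since $u$ and $v$ are non-adjacent, there is a minimal set of other vertices that separates them. It has at least two elements, so we may write it as $\{a\}\sqcup Z$ with $Z\ne\varnothing$. Consider
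\[
w,\qquad x_1=-1_{\{a\}},\qquad x_2=1_Z.
\]
The functional $\sum c_e$ takes the value $|x_1|^2$ on $x_1$ exactly when every edge at $a$ points away from $a$. It takes the value $|x_2|^2$ on $x_2$ exactly when every edge of $\partial Z$ points into $Z$. These two conditions are compatible. By minimality, there is a path from $u$ to $v$ that avoids $a$, and another that avoids $Z$, so each condition is also compatible with a directed path from $u$ to $v$. Hence any two of $w,x_1,x_2$ admit a short covector that is tight on both.

Now suppose that $M$ exists. By \cite[Prop.2.7]{greene}, $\Lambda_T$ embeds in some $\Z^N$ in such a way that every short covector is the restriction of a vector $\eta\in\{\pm1\}^N$. Such a restriction is tight on $x$ exactly when each nonzero coordinate of $x$ equals the corresponding coordinate of $\eta$. Thus $w,x_1,x_2$ have coordinates in $\{0,\pm1\}$, and no two of them have opposite signs in any coordinate. It follows that a single $\eta$ agrees with all three. Its restriction $\chi$ is short and is tight on $w$, $x_1$, and $x_2$.

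By \eqref{e:short} and Theorem \ref{t:greene}(1), the restriction of $\chi$ to $\cC(G)$ comes from an orientation. In it, every edge at $a$ points away from $a$, and every edge of $\partial Z$ points into $Z$. Let $S$ be the union of $Z$ and the component of $u$ in $G-a-Z$. Then $v\notin S$, and every edge of $\partial S$ points into $S$. For $x=(1_S,1)$ we obtain
\[
\la\chi,x\ra=|\partial S|+n>|\partial S|-2+n=|x|^2,
\]
which contradicts \eqref{e:short}.
\end{proof}

\section{Conway Mutation and concordance.}\label{s:topology}

\subsection{Sharp fillings.}

Let $X$ be positive definite, with $H_1(X;\Z)=0$, intersection lattice $\Lambda$, and boundary a rational homology sphere $Y$. Restriction identifies $\ol\Lambda$ with $H^2(Y;\Z)$ and $C(\Lambda)$ with $\Spc(Y)$. Ozsv\'ath and Szab\'o proved that
\begin{equation}\label{e:os}
d(Y,\s)\le d_\Lambda(\s)\quad\text{for all }\s\in\Spc(Y),
\end{equation}
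and that correction terms are invariant under spin$^c$ rational homology cobordism \cite[Thms.9.6 and 1.2]{os:absolute}. They change sign with the orientation. For an L-space, $\HF(Y,\s)$ has rank one and lies in grading $d(Y,\s)$, so $\HF(Y)$ and the $d$-invariant carry the same information.

We also use Donaldson's theorem that the intersection lattice of a closed, smooth, positive definite 4-manifold is $\Z^n$ \cite{donaldson}.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $X$ be the sharp filling of $Y$, and let $N$ be a negative definite manifold bounded by $Y$.

(1) Donaldson's theorem for $X\cup-N$ embeds $\Lambda$ in some $\Z^n$. By sharpness, the $d$-invariants of $Y$ and $Y'$ are those of $\Lambda$ and $\Lambda'$. Apply Theorem \ref{t:lattice}.

(2) Let $V$ be a rational homology cobordism from $Y$ to $Y'$, and let $B$ be the image of $H^2(V;\Z)$ in $\ol\Lambda\oplus\ol{\Lambda'}$. By Poincar\'e duality, $B$ is its own annihilator for the form $b\oplus-b'$. Set $A=B\cap\ol\Lambda$ and $A'=B\cap\ol{\Lambda'}$. The projections of $B$ to the two factors are then $A^\perp$ and $A'^\perp$, and $B$ induces an isomorphism $A^\perp/A\cong A'^\perp/A'$. Put $\widehat\Lambda=\Lambda_A$ and $\widehat\Lambda'=\Lambda'_{A'}$.

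The pairs $(\s,\s')$ that extend over $V$ form an orbit of $B$, and $d_\Lambda(\s)=d_{\Lambda'}(\s')$ for each such pair. The projection of this orbit to $C(\Lambda)$ is an orbit of $A^\perp$ on which $d_\Lambda$ is $A$-invariant. By Lemma \ref{l:over}, it equals $\cO_A$. The same reasoning applies to $\Lambda'$. Consequently $d_{\widehat\Lambda}\cong d_{\widehat\Lambda'}$, and moreover
\begin{equation}\label{e:constant}
d_{\Lambda'}([\chi])=d_{\widehat\Lambda'}([\chi])\quad\text{for all }\chi\in\Char(\widehat\Lambda').
\end{equation}

It remains to embed $\widehat\Lambda$. Under Poincar\'e duality, $A$ is the kernel of $H_1(Y)\to H_1(V)$. The exact sequence of the pair $(X\cup V,V)$ therefore identifies $H_2(X\cup V)$, modulo torsion, with $\widehat\Lambda$. Donaldson's theorem for $(X\cup V)\cup-(N\cup V)$ embeds this lattice in some $\Z^n$. Theorem \ref{t:lattice} now gives $\widehat\Lambda\simeq\widehat\Lambda'$.
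\end{proof}

\subsection{Between diagrams and 4-manifolds.}

A connected, signed plane graph $\Gamma$ is the Tait graph of a diagram $D(\Gamma)$ of a link $L(\Gamma)$. The two resolutions of the crossing that corresponds to an edge $e$ have Tait graphs $\Gamma-e$ and $\Gamma/e$.

We recall the standard surgery description of $\Sigma(L(\Gamma))$ for loopless $\Gamma$ (see \cite{gl}, \cite[\S3]{greene:spanning}, and \cite[\S3]{os:double}). Take a $0$-framed unlink with one component for each vertex except one. For each edge $e$, add a small circle $\gamma_e$ of framing $-\epsilon(e)$ that links the components belonging to the ends of $e$, with opposite signs. Changing the coefficient of $\gamma_e$ to $\infty$ or to $0$ has the effect of deleting or contracting $e$, respectively. Blowing down all the $\gamma_e$ gives a Kirby diagram of a simply connected 4-manifold $X(\Gamma)$ with intersection form $Q_\Gamma$. We choose the sign convention for crossings so that $\partial X(\Gamma)=\Sigma(L(\Gamma))$.

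\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Prop.3.3 and Thm.3.4]{os:double}}]\label{t:os}
The branched double-cover of a quasi-alternating link, and in particular of a non-split alternating link, is an L-space. If every edge of $\Gamma$ is positive, then $X(\Gamma)$ is sharp. \qed
\end{thm}

\begin{prop}\label{p:sharp}
If $D(\Gamma)$ is a definite diagram and $Y=\Sigma(L(\Gamma))$ is an L-space, then $X(\Gamma)$ is sharp.
\end{prop}

\begin{proof}
By Theorem \ref{t:os}, we may assume that $\Gamma$ has a negative edge $e$. The graph $\Gamma-e$ is connected, since otherwise the indicator function of one of its components would have negative norm. Hence $Y_0=\Sigma(L(\Gamma-e))$ and $Y_1=\Sigma(L(\Gamma/e))$ are L-spaces, and $X(\Gamma-e)$ is sharp. Because $\det Q_\Gamma>0$, the matrix-tree theorem gives
\[
|H_1(Y)|=|H_1(Y_0)|-|H_1(Y_1)|.
\]

Let $W$ be the cobordism from $Y_0$ to $Y$ given by a $(+1)$-framed handle along $\gamma_e$. Then $X(\Gamma-e)\cup W\cong X(\Gamma)\#\mathbb{CP}^2$, so $W$ is positive definite. After reversing orientations, the slopes $\infty,-1,0$ on $\gamma_e$ give the surgery exact triangle
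\[
\HF(-Y_0)\to\HF(-Y)\to\HF(-Y_1)\to\HF(-Y_0),
\]
whose first map is induced by $-W$ \cite{os:double}. The rank of $\HF(-Y_0)$ is the sum of the other two ranks, so this first map is onto.

Given $\s\in\Spc(Y)$, there is thus an extension $\ft\in\Spc(W)$ of $\s$ whose cobordism map is nonzero. Let $\s_0$ be its restriction to $Y_0$. The formula for the degree of a cobordism map \cite[Thm.7.1]{os:triangles} gives
\[
d(Y,\s)-d(Y_0,\s_0)=\frac{c_1(\ft)^2-1}{4},
\]
where the square is computed in $W$. Glue $\ft$ to a spin$^c$ structure on $X(\Gamma-e)$ that realizes $d(Y_0,\s_0)$. The result is a spin$^c$ structure on $X(\Gamma)\#\mathbb{CP}^2$ that extends $\s$ and satisfies $(c_1^2-b_2)/4=d(Y,\s)$. A $\Z$ summand does not affect the $d$-invariant, so equality holds in \eqref{e:os} for $X(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:almost}]
The manifold $\Sigma(L)$ is an L-space, so either condition implies that $\Sigma(L')$ is one as well. By Proposition \ref{p:sharp}, both manifolds then have sharp fillings, with lattices $\Lambda$ and $\Lambda'$. Also, $\Sigma(L)$ bounds a negative definite manifold \cite[Lem.3.6]{os:double}. Apply Theorem \ref{t:sharp}(1).
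\end{proof}

\subsection{Twisted diagrams.}

Recall that the quasi-alternating links form the smallest class that contains the unknot and has the following property: it contains $L$ whenever it contains both resolutions $L_0,L_1$ of some crossing of $L$ and $\det L=\det L_0+\det L_1$.

\begin{lem}\label{l:qa}
Let $G$ be a connected plane graph with positive edges, possibly with loops, and let $u,v$ be vertices, possibly equal, at distance less than $n$. Let $\Gamma$ be a plane graph obtained by joining $u$ to $v$ with a path of $n$ negative edges. Then $L(\Gamma)$ is quasi-alternating.
\end{lem}

\begin{proof}
Let $\tau(G)$ count the spanning trees of $G$. Let $\kappa(G)$ count the spanning forests with two components, one containing $u$ and the other containing $v$. Set $\Delta(G)=n\tau(G)-\kappa(G)$. The matrix-tree theorem gives $\det L(\Gamma)=|\Delta(G)|$. We prove by induction on the number of edges of $G$ that $\Delta(G)>0$ and that $L(\Gamma)$ is quasi-alternating.

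Let $P$ be a shortest path from $u$ to $v$ in $G$, and let $\ell$ be its length. Suppose that some edge $e\notin P$ of $G$ is neither a loop nor a cut-edge. Then $G-e$ and $G/e$ satisfy the hypotheses, and $\Delta(G)=\Delta(G-e)+\Delta(G/e)$. The induction step follows.

Otherwise, $G$ is a tree with loops attached, and $\Delta(G)=n-\ell>0$. The edges of $G$ outside $P$ give nugatory crossings. Undoing them leaves a diagram whose Tait graph is a cycle with $\ell$ positive and $n$ negative edges. It presents the torus link $T(2,\pm(n-\ell))$, which is quasi-alternating.
\end{proof}

\begin{lem}\label{l:dtwisted}
If $D(\Gamma_T)$ is a twisted diagram, then the $d$-invariant of $\Sigma(L(\Gamma_T))$ is isomorphic to $d_{\Lambda_T}$.
\end{lem}

\begin{proof}
Draw the new edges of $\Gamma_T^\sharp$ in the face of $G$ that contains the negative path of $\Gamma_T$. In the two diagrams, the new edges form rational tangles with fractions $(n-1)/n-1$ and $-1/n$. The fractions agree, so the tangles are isotopic \cite{conway}, and $L(\Gamma_T^\sharp)=L(\Gamma_T)$. The diagram $D(\Gamma_T^\sharp)$ is definite by \eqref{e:embed}. Its branched double-cover is an L-space by Lemma \ref{l:qa} and Theorem \ref{t:os}. Apply Proposition \ref{p:sharp}.
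\end{proof}

The last ingredient is the link between 2-isomorphism and mutation. Any 2-isomorphism of 2-connected graphs is a composition of Whitney switches and an isomorphism \cite{whitney}, and any two plane drawings of a 2-connected graph differ by flips \cite[Thm.2.6.8]{mt}. Each of these moves rotates a tangle of the diagram and preserves the sign of every edge. This gives the following statement.

\begin{prop}[{\cite[\S3]{ck:mutation}; cf.\ \cite[\S\S4.1--4.2]{greene}}]\label{p:mutant}
If there is a sign-preserving 2-isomorphism between 2-connected signed plane graphs $\Gamma$ and $\Gamma'$, then $D(\Gamma)$ and $D(\Gamma')$ are mutants. \qed
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:mutation}]
Twisted links are quasi-alternating by Lemma \ref{l:qa}. The implications (1)$\implies$(2) and (3)$\implies$(4) are immediate, and (2)$\implies$(3) is Viro's theorem \cite{viro}.

Assume (4). If both diagrams are alternating, then (1) holds by \cite[Thm.1.1]{greene}. Otherwise, after exchanging the two diagrams and mirroring both if necessary, we have $D=D(\Gamma_T)$. By Lemma \ref{l:dtwisted}, $\Sigma(L)$ has $d$-invariant $d_{\Lambda_T}$.

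Suppose that $D'$ is alternating or is the mirror image of some $D(\Gamma_{T'})$. Apply Theorem \ref{t:os} or Lemma \ref{l:dtwisted} to the mirror image of $L'$. We find that $\Sigma(L')$ has $d$-invariant $-d_M$ for some lattice $M$, which contradicts Proposition \ref{p:opposite}. In particular, a link with a twisted diagram is not alternating.

Hence $D'=D(\Gamma_{T'})$, and $d_{\Lambda_T}\cong d_{\Lambda_{T'}}$. By \eqref{e:embed} and Theorem \ref{t:lattice}, $\Lambda_T\simeq\Lambda_{T'}$. Propositions \ref{p:recover} and \ref{p:mutant} show that $D$ and $D'$ are mutants.
\end{proof}

\subsection{Concordance.}

\begin{proof}[Proof of Corollary \ref{c:concordance}]
Let $G$ and $G'$ be the Tait graphs of $D$ and $D'$ with positive edges. They are loopless and 2-edge-connected. The double-cover branched along the concordance is a rational homology cobordism between the branched double-covers of the knots. Run the proof of Theorem \ref{t:sharp}(2) with $\Lambda=\cC(G)$ and $\Lambda'=\cC(G')$.

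The order of $\ol\Lambda$ is square-free and divisible by $|A|^2$, so $A=0$ and $\widehat\Lambda=\cC(G)$. This lattice has no vector of norm $1$. Hence $\cC(G')$ has finite index in $\widehat\Lambda'\cong\cC(G)\oplus\Z^k$ for some $k\ge0$.

Suppose that $k=0$. By Robbins's theorem \cite{robbins}, $G$ has an orientation in which every edge lies on a directed cycle. Let $\chi=\sum c_e$ be the corresponding covector. For $f\in\cC(G)$, the quantity $|f|^2-\la\chi,f\ra=\sum c_e(c_e-1)$ vanishes only if every $c_e$ lies in $\{0,1\}$. Summing around directed cycles then forces $f=0$. Thus $\chi$ is the unique vector of least norm in $\chi+2\cC(G)$.

By \eqref{e:constant}, for every $x\in\cC(G)$ the coset $\chi+2x+2\cC(G')$ contains a vector of that norm. This vector must be $\chi$, so $x\in\cC(G')$. Therefore $\cC(G')\cong\cC(G)$, and $D$ and $D'$ are mutants by \cite[Thm.3.8 and Cor.4.5]{greene}.

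If the diagrams are not mutants, it follows that $G'$ has more vertices than $G$. The same argument, applied to the mirror images, shows that $G'$ has more faces than $G$. By Euler's formula, $G'$ has at least two more edges than $G$.
\end{proof}

\end{document}
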